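\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}
\theoremstyle{plain}
\newtheorem{itheorem}{\sc Theorem}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ch}{\mathrm{Ch}}

\title{\sc Cyclic powers in balanced abelian categories and the quantization of $\Ext(e,e)$}
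\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Let $\A$ be a braided monoidal abelian category with exact tensor product, unit $e$ and twist $\theta$. We study the category of objects equipped with an $m$-th root of $\theta$, possibly twisted by an automorphism of $\A$ of order dividing $m$. A cyclic tensor power operation sends even classes in $\Ext_\A(e,e)$ to central classes of this category.

We give two applications. First, finite generation of cohomology is inherited by the category of roots. This is a form of Evens' theorem that needs no symmetry. Second, let $\A$ be a finite category in characteristic $p$ such that $\Ext_\A(e,e)$ has no odd part. Then this ring has a canonical Frobenius-constant quantization, realized as a Yoneda algebra. This is the counterpart, for all such categories, of Lonergan's theorem on Coulomb branches.
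}\end{center}}

\section*{\sc Introduction}
Subsections 0.1 and 0.2 recall the background. The results are stated in Subsection 0.3, and their limitations in Subsection 0.4.

\subsection{}
The generalized Deligne conjecture says that, for a monoidal abelian category $\A$ with unit $e$, the complex $\RHom_\A(e,e)$ is an algebra over the little discs operad $E_2$. A form of it suited to deformation theory is proven by Shoikhet in [Sh1], [Sh2].

A braiding raises $E_2$ to $E_3$. The main example is the category of modules over the Drinfeld double of a finite-dimensional Hopf algebra $H$. There $\Ext(e,e)$ is the Gerstenhaber--Schack cohomology of $H$, see [Ta].

A twist corresponds to the rotation of the discs, see [SW]. Passing to cohomology equivariant for this rotation should deform the commutative ring $\Ext(e,e)$ to a noncommutative one, with the equivariant parameter as Planck's constant. For local operators in three-dimensional field theory this principle is explained in [BBBDN].

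\subsection{}
In characteristic $p$ one expects such a quantization to have a large center. Bezrukavnikov and Kaledin [BK] introduced {\it Frobenius-constant} quantizations, in which the $p$-th powers lift to the center. Lonergan [Lo] proved that the quantized Coulomb branch has this property. His idea is to place $p$ copies of a class at the vertices of a regular polygon and to rotate the polygon.

The same idea underlies Steenrod's powers [Ma], Evens' norm [Ev], Kaledin's noncommutative Frobenius [Ka], and the Frobenius functor of a symmetric tensor category [EO2]. We claim no originality for it.

A closely related problem is finite generation. Etingof and Ostrik [EO1] conjectured that, in a finite tensor category, $\Ext(e,e)$ is a finitely generated algebra and each $\Ext(e,V)$ is a finite module over it. This is known for finite group schemes [FS] and for their doubles [FN], [Ne]. Its behavior under basic constructions is studied in [NP], and its relation to Hochschild cohomology in [Be].

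For finite groups, the difficulty is to show that enough classes survive in a spectral sequence, and Evens' norm provides them. The norm uses the symmetry of the tensor product. We show what remains of it when the symmetry is replaced by a braiding.

\subsection{\sc Main results}
Let $\kk$ be a field. Let $\A$ be a $\kk$-linear abelian braided category with exact tensor product and twist $\theta$. Let $\gamma$ be an automorphism of all this structure, with $\gamma^m=\id$. The case $\gamma=\id$ is already of interest.

Denote by $\B$ the category of pairs $(N,\sigma)$, where $\sigma\colon N\to\gamma N$ is a morphism whose $m$-fold iterate is $\theta_N$. Let $U\colon\B\to\A$ be the forgetful functor.

For example, let $\A$ be the category of modules over a ribbon Hopf algebra $H$. Suppose that $\theta$ is the action of $v\in H$, and that $\gamma$ comes from an automorphism $g$ of $H$. Then $\B$ is the category of modules over
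\begin{equation}\label{crossed}
H\rtimes_vC_m=H\langle s\rangle/(sh=g(h)s,\ s^m=v).
\end{equation}

Put $R=\Ext^\ev_\A(e,e)$, and for $a\in R$ put $\Nm(a)=a\cdot\gamma(a)\cdots\gamma^{m-1}(a)$. The periodicity class of the cyclic group $C_m$ gives a central class $\hbar$ of degree 2 on $D^b(\B)$.

\begin{itheorem}[proven as Theorem \ref{tnorm} and Proposition \ref{padd}]\label{i1}
Each $a\in R^n$ defines an element $\Phi(a)$ of degree $mn$ in the graded center of $D^b(\B)$. One has
$$\Phi(ab)=\Phi(a)\Phi(b),\qquad U\Phi(a)=\Nm(a)\otimes\id .$$
If $m$ is prime, then $\Phi$ is additive up to classes killed by $\hbar$.
\end{itheorem}

\begin{itheorem}[proven as Theorem \ref{tfg}]\label{i2}
Suppose that $\A$ has finitely generated cohomology. Then there are $a_1,\dots,a_r\in R$ such that $\Ext^*_\B(N,N')$ is a finite module over $\kk[\hbar,\Phi(a_1),\dots,\Phi(a_r)]$ for all $N,N'\in\B$.

In particular, if a finite-dimensional ribbon Hopf algebra $H$ has finitely generated cohomology, then the algebra \eqref{crossed} satisfies the condition {\rm(Fg)} of {\rm[EHSST]}. This holds in every characteristic.
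\end{itheorem}

Now let $\operatorname{char}\kk=p$, $m=p$ and $\gamma=\id$. Put $\one=(e,\id)\in\B$ and $Q=\Ext^*_\B(\one,\one)$.

\begin{itheorem}[proven as Theorem \ref{tquant}]\label{i3}
Suppose that $\A$ is finite and $\Ext^{\mathrm{odd}}_\A(e,e)=0$. Then $Q^\ev$ is a free $\kk[\hbar]$-module and $Q^\ev/\hbar Q^\ev=R$. The map $\Phi$ is a ring homomorphism from $R$ to the center of $Q^\ev$, and $\Phi(a)\equiv a^p \bmod \hbar$.
\end{itheorem}

The algebra $Q^\ev$ is noncommutative in general, see Section \ref{sferm}. Its commutator gives a Poisson bracket of degree $-2$ on $R$, defined by Yoneda products alone.

\subsection{\sc What is not proven}
The central open problem here is the Etingof--Ostrik conjecture in positive characteristic, and this paper does not settle it.

We also do not prove that finite generation passes to the ordinary equivariantization, which corresponds to the relation $s^m=1$ in place of $s^m=v$. We obtain this only when the twist has a suitable $m$-th root (Corollary \ref{cequiv}).

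Finally, the bracket above should agree with the bracket of the $E_3$ structure. We neither prove nor use this.

\subsection{\sc The techniques}
In a braided category the cyclic permutation of $X^{\otimes m}$ does not have order $m$. After a correction by $\theta_X$, its $m$-th power is the twist of $X^{\otimes m}$. So cyclic powers naturally take values in $\B$.

This remains true if one more object $N\in\B$ is placed at the center of rotation. We get an operation $X\star N$ which is exact in $N$ and preserves quasi-isomorphisms in $X$. Applying it to a morphism $e\to e[n]$ gives $\Phi$. Centrality is then just functoriality in $N$.

Neither duals nor a model for the $E_3$ structure are needed.

\subsection{\sc Organization of the paper}
Section 1 introduces $\B$ and $\hbar$. Section 2 constructs the cyclic powers and proves Theorem \ref{i1}. Theorems \ref{i2} and \ref{i3} are proven in Sections 3 and 4, and Section 5 contains examples. The only computation with braids is postponed to Section 6.

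\section{\sc Balanced categories and roots of the twist}
\subsection{\sc Conventions}
Throughout, $\A$ is an essentially small $\kk$-linear abelian category with a $\kk$-bilinear monoidal product, exact in each variable. It has a braiding $c$ and a {\it twist} $\theta$. The latter is an automorphism of the identity functor such that
\begin{equation}\label{bal}
\theta_{X\otimes Y}=c_{Y,X}\,c_{X,Y}\,(\theta_X\otimes\theta_Y),\qquad \theta_e=\id .
\end{equation}
Associativity and unit constraints are omitted from the notation.

We fix $m\ge2$ and a $\kk$-linear strict monoidal automorphism $\gamma$ of $\A$ which preserves $c$ and $\theta$ and satisfies $\gamma^m=\id$.

We call $\A$ {\it finite} if it is equivalent, as a linear category, to the category of finite-dimensional modules over a finite-dimensional algebra.

Ext groups are Hom groups in the bounded derived category. The ring $R=\Ext^\ev_\A(e,e)$ is commutative, and its product agrees with the one induced by $\otimes$. It acts centrally on $D^b(\A)$ by $a\mapsto a\otimes\id$.

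\subsection{\sc The category $\B$}
\begin{defn}
An object of $\B$ is a pair $(N,\sigma)$, with $N\in\A$ and $\sigma\colon N\to\gamma N$, such that
\begin{equation}\label{root}
\gamma^{m-1}(\sigma)\circ\dots\circ\gamma(\sigma)\circ\sigma=\theta_N .
\end{equation}
A morphism $(N,\sigma)\to(N',\sigma')$ is a morphism $f$ in $\A$ with $\gamma(f)\sigma=\sigma'f$.
\end{defn}
The map $\sigma$ is invertible. The category $\B$ is abelian, and $U$ is exact and faithful.

For $M\in\A$ put $\Ind M=\bigoplus_{i=0}^{m-1}\gamma^iM$, so that $\gamma\,\Ind M=\bigoplus_{i=1}^{m}\gamma^iM$. Define $\sigma$ to be the identity on $\gamma^iM$ for $0<i<m$, and to be $\theta_M\colon M\to\gamma^mM$ on the summand $i=0$. Then \eqref{root} holds.

Consider a morphism $\Ind M\to(N',\sigma')$ with components $f_i$. These satisfy $f_i=\sigma'^{-1}\gamma(f_{i-1})$ for $0<i<m$. The one remaining condition follows from \eqref{root} and the naturality of $\theta$. So $f_0$ is arbitrary and determines the morphism, which means that $\Ind$ is left adjoint to $U$. Both functors are exact, hence
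\begin{equation}\label{adj}
\Ext^*_\B(\Ind M,N')=\Ext^*_\A(M,UN').
\end{equation}

If $\A$ is finite, then so is $\B$, because $\Ind$ takes a projective generator to a projective generator.

\subsection{\sc The class $\hbar$}\label{shbar}
Let $\tau$ be a generator of $C_m$. For a finite-dimensional representation $V$ of $C_m$ put
$$(N,\sigma)\otimes V=(N\otimes_\kk V,\ \sigma\otimes\tau).$$
This is an object of $\B$, and the operation is exact in both variables.

For $N,N'\in\B$, consider the operator $T(f)=\sigma'^{-1}\gamma(f)\sigma$ on $\Hom_\A(UN,UN')$. It satisfies $T^m=\id$, by \eqref{root} and the naturality of $\theta$. Letting $\tau$ act as $T^{-1}$, we have
$$\Hom_\B(N\otimes V,N')=\Hom_{C_m}\bigl(V,\Hom_\A(UN,UN')\bigr).$$
Taking $V=\kk C_m$ gives
\begin{equation}\label{reg}
N\otimes\kk C_m\cong\Ind\,UN .
\end{equation}

Let $K$ be the complex $\kk C_m\xrightarrow{\tau-1}\kk C_m$, placed in degrees $-1$ and $0$. Both of its cohomology groups are $\kk$, and there is an exact triangle
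\begin{equation}\label{tri}
K\to\kk\xrightarrow{\ \hbar\ }\kk[2]\to K[1].
\end{equation}
Tensoring with $N$ gives a central natural transformation $\hbar\colon N\to N[2]$ on $D^b(\B)$.

\begin{lemma}\label{ltr}
Let $N,N'$ be bounded complexes in $\B$, and let $w\colon UN\to UN'$ be a chain map. Then $\sum_{i=0}^{m-1}T^i(w)$ is a chain map over $\B$, and its class in $D^b(\B)$ is killed by $\hbar$.
\end{lemma}
\begin{proof}
This map is the composition $N\to N\otimes\kk C_m\to N'$. The first arrow comes from the element $\sum_i\tau^i$, and the second corresponds to $w$. Since $\kk C_m$ is projective, $\hbar$ acts by zero on $N\otimes\kk C_m$.
\end{proof}

\section{\sc Cyclic powers}
\subsection{\sc The rotation}
For $X,N\in\A$ put
\begin{equation}\label{tdef}
t_{X,N}=\theta_{X\otimes N}\,(\id\otimes\theta_N^{-1})=c_{N,X}\,c_{X,N}\,(\theta_X\otimes\id).
\end{equation}
For $X,Y,N\in\A$ define
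\begin{equation}\label{rdef}
\rho_{X;Y;N}=(\id_Y\otimes t_{X,N})\,(c_{X,Y}\otimes\id_N)\colon\ X\otimes Y\otimes N\to Y\otimes X\otimes N .
\end{equation}
In words, $X$ passes $Y$ and then travels once around $N$. This map is natural in all three variables.

\begin{lemma}\label{lbraid}
One has $\rho_{X\otimes X';Y;N}=\rho_{X';Y\otimes X;N}\circ\rho_{X;X'\otimes Y;N}$.
\end{lemma}
The proof is given in Section \ref{sproof}.

\subsection{\sc The functor $\star$}
For $X\in\A$ and $(N,\sigma)\in\B$ put
$$X\star N=X\otimes\gamma X\otimes\dots\otimes\gamma^{m-1}X\otimes N .$$
Endow it with the map
$$\sigma^\star=(\id\otimes\sigma)\circ\rho_{X;\ \gamma X\otimes\dots\otimes\gamma^{m-1}X;\ N}.$$
The target of this map is $\gamma X\otimes\dots\otimes\gamma^{m-1}X\otimes X\otimes\gamma N$, which is $\gamma(X\star N)$.

\begin{prop}\label{pstar}
The pair $(X\star N,\sigma^\star)$ is an object of $\B$. The resulting functor $\A\times\B\to\B$ is $\kk$-linear and exact in the second variable.
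\end{prop}
\begin{proof}
The map $\gamma^i(\sigma^\star)$ is given by the same formula for $\gamma^iX$ and $\gamma^iN$. Consider the $m$-fold iterate of $\sigma^\star$. By the naturality of $\rho$ in $N$, all the factors $\id\otimes\gamma^i(\sigma)$ can be collected at the end, where they compose to $\id\otimes\theta_N$.

Put $Z=X\otimes\dots\otimes\gamma^{m-1}X$. By Lemma \ref{lbraid} and induction, the $m$ remaining factors compose to $\rho_{Z;e;N}=t_{Z,N}$. By \eqref{tdef}, the whole iterate is $\theta_{Z\otimes N}$.

Functoriality follows from the naturality of $\rho$, and exactness from that of $\otimes$.
\end{proof}

The category $\Ch^b(\A)$ of bounded complexes satisfies the same assumptions as $\A$. Its braiding carries the Koszul sign, and $\theta$ and $\gamma$ act termwise. Its category of roots is $\Ch^b(\B)$. Thus we have a functor
$$\star\colon\Ch^b(\A)\times\Ch^b(\B)\to\Ch^b(\B).$$

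This functor preserves quasi-isomorphisms in each variable, because $\otimes$ is exact. The derived category is the localization of the category of complexes at the quasi-isomorphisms. Therefore $\star$ descends to a functor
\begin{equation}\label{der}
\star\colon D^b(\A)\times D^b(\B)\to D^b(\B).
\end{equation}
Additivity in the first variable is not needed for this, and does not hold.

There are natural identifications
\begin{equation}\label{shift}
e\star N=N,\qquad X\star(N[1])=(X\star N)[1],\qquad X[n]\star N=(X\star N)[mn]\quad\text{for even }n .
\end{equation}
For the second, write the shift as the tensor product with $\kk[1]$ on the right. This factor enters $\rho$ only through a double braiding, where the two signs cancel. In the third, no signs occur because $n$ is even.

\subsection{\sc The norm}
\begin{theorem}\label{tnorm}
For $a\in R^n$, regarded as a morphism $e\to e[n]$, put
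$$\Phi(a)_N=a\star\id_N\colon N\to N[mn].$$
\begin{itemize}
\item[(i)] $\Phi(a)$ is a natural transformation on $D^b(\B)$ which commutes with the shift.
\item[(ii)] $\Phi(1)=1$, $\Phi(ab)=\Phi(a)\Phi(b)$, and $\Phi(\lambda a)=\lambda^m\Phi(a)$ for $\lambda\in\kk$.
\item[(iii)] $U(\Phi(a)_N)=\Nm(a)\otimes\id_{UN}$.
\item[(iv)] If $\B$ is the category of finite-dimensional modules over a finite-dimensional algebra $\Lambda'$, then $\Phi(a)$ and $\hbar$ are induced by classes in $\HH^*(\Lambda')$.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (i), and the first two identities of (ii), follow from the functoriality of \eqref{der} together with \eqref{shift}. The last identity of (ii) holds because $(\lambda\,\id_X)\star\id_N=\lambda^m\id$.

After applying $U$, the morphism $a\star\id_N$ becomes $a\otimes\gamma(a)\otimes\dots\otimes\gamma^{m-1}(a)\otimes\id$. This gives (iii).

For (iv), take $N=\Lambda'$. By functoriality in $N$, the complex $X\star\Lambda'$ is a complex of bimodules. The functor $X\mapsto X\star\Lambda'$ preserves quasi-isomorphisms, so $a$ gives a morphism $\Lambda'\to\Lambda'[mn]$ in the derived category of bimodules.

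Each term of $X\star-$ is an exact functor. Hence the terms of $X\star\Lambda'$ are projective as right modules, and $X\star N=(X\star\Lambda')\otimes_{\Lambda'}N$ naturally in $X$ and $N$. So this Hochschild class induces $\Phi(a)$. The same argument, applied to $V\mapsto\Lambda'\otimes V$, treats $\hbar$.
\end{proof}

\subsection{\sc Additivity and exactness}
\begin{prop}\label{padd}
Suppose that $m$ is prime.
\begin{itemize}
\item[(i)] For $a,b\in R^n$ one has $\hbar\cdot\bigl(\Phi(a+b)-\Phi(a)-\Phi(b)\bigr)=0$.
\item[(ii)] Let $0\to X'\to X\to X''\to0$ be an exact sequence in $\Ch^b(\A)$. Then $X\star N$ has a finite filtration whose smallest nonzero step is $X'\star N$ and whose top quotient is $X''\star N$. All other subquotients are of the form $\Ind M$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Represent $a$ and $b$ as fractions with a common denominator. That is, choose a quasi-isomorphism $X\to e$ and chain maps $f,g\colon X\to e[n]$. The map $(f+g)\star\id_N$ is the sum of the maps
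$$w_0\otimes\gamma(w_1)\otimes\dots\otimes\gamma^{m-1}(w_{m-1})\otimes\id_N$$
over all words $(w_0,\dots,w_{m-1})$ in the letters $f,g$.

The two constant words give $f\star\id_N$ and $g\star\id_N$. By the naturality of $\rho$, the operator $T$ of Section \ref{shbar} shifts a word cyclically. Since $m$ is prime, the non-constant words form free orbits. Their sum therefore has the form $\sum_iT^i(w)$, and Lemma \ref{ltr} applies.

(ii) Filter $X\star N$ by the number of tensor factors which lie in $X'$. The filtration is respected by $\sigma^\star$, because $\rho$ is natural. Since $\otimes$ is exact, each subquotient is a direct sum of tensor products, indexed by the words in $X',X''$ with a given number of letters $X'$.

The map $\sigma^\star$ permutes these summands cyclically, and the orbits are free except for the two constant words. The sum over a free orbit is induced from any one of its summands.
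\end{proof}

By (ii), the cyclic power takes exact sequences to exact triangles once the induced objects are killed. In this sense it is an analogue, for balanced categories, of the Frobenius functor of [EO2].

\section{\sc Finite generation}
\begin{defn}\label{dfg}
The category $\A$ {\it has finitely generated cohomology} if $R$ is a finitely generated $\kk$-algebra, $\dim R^0<\infty$, and $\Ext^*_\A(M,M')$ is a finite $R$-module for all $M,M'\in\A$.
\end{defn}
For a finite tensor category this is the property conjectured in [EO1].

\begin{lemma}\label{lnorms}
Under this assumption there are homogeneous $a_1,\dots,a_r\in R$ of positive degree such that $R$ is a finite module over $\kk[\Nm(a_1),\dots,\Nm(a_r)]$.
\end{lemma}
\begin{proof}
Let $R^+$ be the ideal of elements of positive degree, and let $\mathfrak p\not\supset R^+$ be a homogeneous prime. None of the primes $\gamma^i\mathfrak p$ contains $R^+$. By graded prime avoidance, some homogeneous $a\in R^+$ lies outside all of them. Then $\Nm(a)\notin\mathfrak p$.

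Hence the radical of the ideal generated by the norms of homogeneous elements of $R^+$ contains $R^+$. Finitely many norms generate this ideal, and the quotient of $R$ by it is finite-dimensional. The graded Nakayama lemma finishes the proof.
\end{proof}

\begin{theorem}\label{tfg}
Suppose that $\A$ has finitely generated cohomology, and choose $a_1,\dots,a_r$ as in Lemma \ref{lnorms}. Let $P=\kk[x_1,\dots,x_r]$, and let $P[\hbar]$ act on $D^b(\B)$ by $x_i\mapsto\Phi(a_i)$.
\begin{itemize}
\item[(i)] For all $N,N'\in\B$, the $P[\hbar]$-module $\Ext^*_\B(N,N')$ is finite.
\item[(ii)] Each Yoneda algebra $\Ext^*_\B(N,N)$ is noetherian and finite over its center.
\item[(iii)] If $\A$ is finite and $\B$ is the category of modules over $\Lambda'$, then $\Lambda'$ satisfies {\rm(Fg)}. That is, all its Ext groups are finite over a finitely generated subalgebra of $\HH^\ev(\Lambda')$.
\end{itemize}
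\end{theorem}
\begin{proof}
Natural transformations of even degree which commute with the shift commute with each other. So the action of $P[\hbar]$ is well defined.

By \eqref{reg} and \eqref{adj},
$$\Ext^*_\B(N\otimes\kk C_m,N')=\Ext^*_\A(UN,UN').$$
By Theorem \ref{tnorm}(iii), $x_i$ acts on the right-hand side as $\Nm(a_i)$. So this is a finite $P$-module, by Lemma \ref{lnorms}.

The complex $K$ is a cone of a map between two copies of $\kk C_m$, and $P$ is noetherian. Therefore $\Hom^*_{D^b(\B)}(N\otimes K,N')$ is a finite $P$-module too.

Put $E=\Ext^*_\B(N,N')$. The triangle \eqref{tri} gives an embedding of $P$-modules
$$E/\hbar E\hookrightarrow\Hom^*_{D^b(\B)}(N\otimes K,N').$$
Thus $E/\hbar E$ is finite over $P$. The module $E$ lives in non-negative degrees and $\deg\hbar=2$. By induction on the degree, any lifts of homogeneous generators of $E/\hbar E$ generate $E$ over $P[\hbar]$.

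This proves (i). Statement (ii) follows because the action is central, and (iii) follows from Theorem \ref{tnorm}(iv).
\end{proof}

\begin{coroll}\label{cequiv}
Let $\A$ be a finite braided tensor category with a twist, and suppose that it has finitely generated cohomology. Suppose also that $\theta=\varphi^m$, where $\varphi$ is an automorphism of the identity functor, not necessarily monoidal, with $\gamma(\varphi_N)=\varphi_{\gamma N}$. Then the equivariantization $\A^{C_m}$ has finitely generated cohomology.
\end{coroll}
\begin{proof}
The assignment $(N,\sigma)\mapsto(N,\sigma\varphi_N^{-1})$ is an equivalence of abelian categories $\B\to\A^{C_m}$. So $P[\hbar]$ acts centrally on $D^b(\A^{C_m})$, with finite Ext modules.

By naturality, its action on $\Ext^*(e,V)$ factors through $\Ext^\ev(e,e)$. Hence $\Ext^\ev(e,e)$ is a finitely generated algebra, and every $\Ext^*(e,V)$ is finite over it. The general Ext groups reduce to these by duality.
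\end{proof}

\section{\sc The quantization}
In this Section $\operatorname{char}\kk=p$, $m=p$, $\gamma=\id$, and $\A$ is finite. We write $\A$ as the category of modules over $\Lambda$. The twist is the action of a central unit $v\in\Lambda$, which acts on $e$ as $1$. Then $\B$ is the category of modules over
$$\Lambda'=\Lambda[\sigma]/(\sigma^p-v).$$
Recall that $\one=(e,\id)$ and $Q=\Ext^*_\B(\one,\one)$.

\begin{lemma}\label{llift}
If $\Ext_\A^{\mathrm{odd}}(e,e)=0$, then $U\colon Q^\ev\to R$ is surjective.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be an exterior variable of degree $-1$. Consider the dg algebras
$$D=\Lambda\langle\varepsilon\rangle,\quad d\varepsilon=v-1,\qquad\qquad D'=\Lambda[s]\langle\varepsilon\rangle,\quad d\varepsilon=v-1-s^p .$$
The element $v-1-s^p$ is a central non-zero-divisor in $\Lambda[s]$. So $s\mapsto\sigma-1$, $\varepsilon\mapsto0$ defines a quasi-isomorphism $D'\to\Lambda'$. There is also a map $D'\to D$ with $s\mapsto0$. Both are maps of algebras under $\Lambda$.

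Regard $e$ as a dg $D$-module on which $\varepsilon$ acts by zero, and put $W=\Ext^*_D(e,e)$. Restriction gives an algebra map
\begin{equation}\label{comp}
W\to\Ext^*_{D'}(e,e)=Q,
\end{equation}
compatible with the maps of both sides to $\Ext^*_\Lambda(e,e)$. It is therefore enough to show that $W^\ev\to R$ is onto.

There is an exact sequence of dg $D$-modules $0\to e[1]\to D\otimes_\Lambda e\to e\to0$. It gives a long exact sequence
\begin{equation}\label{lesw}
\dots\to W^{n-2}\to W^n\to\Ext^n_\Lambda(e,e)\to W^{n-1}\to\dots
\end{equation}
We have $W^n=0$ for $n<0$, since $D$ lives in non-positive degrees. For odd $n$ the map $W^{n-2}\to W^n$ is onto, so $W^n=0$ by induction. Hence, for even $n$, the map $W^n\to R^n$ is onto.
\end{proof}

\begin{theorem}\label{tquant}
Suppose that $\Ext^{\mathrm{odd}}_\A(e,e)=0$.
\begin{itemize}
\item[(i)] The algebra $Q^\ev$ is a free $\kk[\hbar]$-module, and $U$ induces an isomorphism $Q^\ev/\hbar Q^\ev\cong R$.
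\item[(ii)] The map $a\mapsto\Phi(a)_\one$ extends to a ring homomorphism $\Phi$ from $R$ to the center of $Q^\ev$. It is Frobenius-semilinear, multiplies degrees by $p$, and satisfies $\Phi(a)\equiv a^p\bmod\hbar$.
\item[(iii)] If $R$ is finitely generated, then $Q^\ev$ is a finite module over $\Phi(R)[\hbar]$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $L^n=\Hom_{D^b(\B)}(\one\otimes K,\one[n])$. By \eqref{tri} there is a long exact sequence
\begin{equation}\label{lesq}
\dots\to Q^{n-2}\xrightarrow{\ \hbar\ }Q^n\xrightarrow{\ \pi\ }L^n\to Q^{n-1}\xrightarrow{\ \hbar\ }\dots
\end{equation}
We show that $\pi$ is surjective in all degrees.

Let $n$ be even. The triangle $\kk C_p\to K\to\kk C_p[1]$, together with \eqref{reg} and \eqref{adj}, gives an exact sequence
$$0\to L^n\to R^n\to R^n\xrightarrow{\ j\ }L^{n+1}\to0 .$$
The composition $Q^n\to L^n\to R^n$ is $U$, which is onto by Lemma \ref{llift}. Hence $L^n\cong R^n$, and $\pi$ is onto in degree $n$.

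For degree $n+1$, let $\xi\colon\kk\to\kk[1]$ be a generator of $H^1(C_p,\kk)$. Scale it so that its composition with $K\to\kk$ is the composition of the projection $K\to\kk C_p[1]$ with the augmentation. For $\tilde a\in Q^n$ we then have $\pi(\tilde a\circ\xi)=j(U\tilde a)$. Since $U$ and $j$ are onto, so is $\pi$.

By \eqref{lesq}, multiplication by $\hbar$ is injective on $Q$, and $Q^n/\hbar Q^{n-2}\cong L^n$. A non-negatively graded $\kk[\hbar]$-module without torsion is free. This proves (i).

Since $Q$ has no $\hbar$-torsion, Proposition \ref{padd}(i) shows that $\Phi$ is additive in each degree. Extend it additively to $R$. The remaining assertions of (ii) are Theorem \ref{tnorm}(i)--(iii).

If $R$ is finitely generated, it is finite over its subring of $p$-th powers together with the scalars. Then (iii) follows from (i) and (ii) by the graded Nakayama lemma.
\end{proof}

For $a,b\in R$ with lifts $\tilde a,\tilde b\in Q^\ev$, the formula
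$$\{a,b\}=U\bigl(\hbar^{-1}(\tilde a\tilde b-\tilde b\tilde a)\bigr)$$
therefore defines a Poisson bracket of degree $-2$ on $R$. Theorem \ref{tquant} says that $Q^\ev$ is a Frobenius-constant quantization of this bracket, in the sense of [Lo].

\section{\sc Examples}
\subsection{\sc Symmetric categories}
Suppose that $c$ is symmetric, $\theta=\id$, and $\gamma=\id$. Then $\B$ consists of the objects of $\A$ with an action of $C_m$, and $\sigma^\star$ is the usual cyclic permutation.

For $m=p$, the class $\Phi(a)\in\Ext^*_\A(e,e)\otimes H^*(C_p,\kk)$ is the total Steenrod power of $a$, as in [Ma]. For a general $\gamma$, the class $\Phi(a)$ is Evens' norm for a normal subgroup with cyclic quotient.

\subsection{\sc Drinfeld doubles}
Let $G$ be a finite group scheme. Its double $D(G)$ has a canonical twist $v$, and its cohomology is the Gerstenhaber--Schack cohomology of $\kk G$.

This cohomology is finitely generated, by [FN] for Frobenius kernels and by [Ne] in general. Every automorphism $g$ of $G$ preserves the braiding and the twist. By Theorem \ref{tfg}, if $g^m=1$, then $D(G)\rtimes_vC_m$ satisfies (Fg).

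\subsection{\sc A noncommutative example}\label{sferm}
Let $p$ be odd and let $\kk$ be infinite. Let $\A$ be the category of supermodules over the exterior algebra on two odd primitive elements $x,y$, with the $R$-matrix $1+x\otimes y$.

The double braiding is $\exp(x\otimes y-y\otimes x)$, and
$$\Delta(xy)=xy\otimes1+1\otimes xy+x\otimes y-y\otimes x .$$
Hence $v=1+xy$ is a twist. The ring $\Ext^*_\A(e,e)$ is the even part $\kk[X^2,XY,Y^2]$ of the polynomial ring on two generators $X,Y$ of degree 1. So Theorem \ref{tquant} applies.

The dg algebra $D$ of Lemma \ref{llift} has $d\varepsilon=xy$. Up to a regrading, and apart from the parity operator, it is the Chevalley--Eilenberg algebra of the Heisenberg Lie algebra. By Koszul duality, $W$ is the even part of
$$\kk\langle X,Y\rangle[h]/(XY-YX-h),\qquad\deg h=2 .$$

The map \eqref{comp} takes $h$ to a nonzero multiple of $\hbar$. Indeed, both classes are inflated from the case $\Lambda=\kk$, $v=1$, where each is dual to $\varepsilon$. The map is an isomorphism onto $R$ modulo these classes, and $Q^\ev$ is free over $\kk[\hbar]$. Hence $W\cong Q^\ev$, and $Q^\ev$ is the even part of the homogenized Weyl algebra.

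We can also compute $\Phi$. The scaling $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ preserves the braiding and the twist, so $\Phi$ multiplies weights by $p$. In degree $2p$ the two extreme weight spaces are spanned by $X^{2p}$ and $Y^{2p}$. Comparing modulo $\hbar$ gives
$$\Phi(X^2)=X^{2p},\qquad\Phi(Y^2)=Y^{2p}.$$
Finally, $\Phi(XY)^2=X^{2p}Y^{2p}$ in the center of a domain, and $\Phi(XY)\equiv(XY)^p\bmod\hbar$. Therefore $\Phi(XY)=X^pY^p$. The cyclic power recovers the usual $p$-center of the Weyl algebra.

\section{\sc A proof of Lemma \ref{lbraid}}\label{sproof}
We omit identity factors; the subscripts show where each map acts.

The first formula in \eqref{tdef} gives $t_{X\otimes X',N}=t_{X,X'\otimes N}\circ t_{X',N}$. These two factors commute, by the naturality of $t$ in its second variable. The second formula in \eqref{tdef}, with the hexagon axioms, gives
$$t_{X,X'\otimes N}=c_{X',X}\circ t_{X,N}\circ c_{X,X'} .$$
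Consequently
\begin{equation}\label{tt}
t_{X\otimes X',N}=t_{X',N}\circ c_{X',X}\circ t_{X,N}\circ c_{X,X'} .
\end{equation}

Now expand the right-hand side of the Lemma, using \eqref{rdef} and the hexagon axioms:
$$\rho_{X';Y\otimes X;N}\circ\rho_{X;X'\otimes Y;N}
=t_{X',N}\circ c_{X',X}\circ c_{X',Y}\circ t_{X,N}\circ c_{X,Y}\circ c_{X,X'} .$$
The maps $c_{X',Y}$ and $t_{X,N}$ act on disjoint tensor factors of $X'\otimes Y\otimes X\otimes N$, so they commute. Moreover,
$$c_{X',Y}\circ c_{X,Y}\circ c_{X,X'}=c_{X'\otimes X,Y}\circ c_{X,X'}=c_{X,X'}\circ c_{X\otimes X',Y},$$
by the hexagon axiom and the naturality of the braiding. The composition is therefore
$$\bigl(t_{X',N}\circ c_{X',X}\circ t_{X,N}\circ c_{X,X'}\bigr)\circ c_{X\otimes X',Y}.$$
By \eqref{tt} this equals $t_{X\otimes X',N}\circ c_{X\otimes X',Y}$, which is $\rho_{X\otimes X';Y;N}$. \qed

\end{document}
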